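\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{A sharp barcode bound for the Lagrangian Hofer metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Hofer distance between two transverse equators in the cylinder is at most their spectral distance plus one half of the total length of the finite bars in their Floer barcode. The factor $\frac12$ is optimal. It replaces the exponentially growing weights in a theorem of Dietzsch.
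\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Sigma=S^1\times(-1,1)$ have coordinates $(\theta,r)$ and symplectic form $\omega=-\mathrm{d}\lambda$, where $\lambda=r\,\mathrm{d}\theta$. We write $2\alpha$ for its area and $\Ham(\Sigma)$ for its group of compactly supported Hamiltonian diffeomorphisms. An \textit{equator} is the image of $L_0=S^1\times\{0\}$ under an element of $\Ham(\Sigma)$. The Hofer distance between two equators is
\[
d_H(L,L')=\inf\Big\{\int_0^1\osc H_t\,\mathrm{d}t \;\Big|\; \phi_1^H(L)=L'\Big\},
\]
where $H$ is compactly supported and $\osc=\max-\min$.

If $L$ and $L'$ meet transversely in $2n$ points, the barcode of their Floer complex over $\Z_2$ has two infinite bars and $n-1$ finite ones. The spectral distance $\gamma(L,L')$ is the distance between the endpoints of the infinite bars, and $\beta_1(L,L')\geq\dots\geq\beta_{n-1}(L,L')$ denote the lengths of the finite bars. One has $\beta_1\leq\gamma\leq d_H$ by \cite{KS}. In the other direction, Dietzsch \cite{Die} proved
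\begin{equation}\label{eq:dietzsch}
d_H(L,L')\leq\gamma(L,L')+\sum_{j=1}^{n-1}2^j\beta_j(L,L'),
\end{equation}
and deduced $d_H\leq 2^n\gamma$. We show that every weight $2^j$ can be replaced by $\frac12$.

\begin{thm}\label{thm:main}
If the equators $L$ and $L'$ meet transversely in $2n$ points, then
\[
d_H(L,L')\leq\gamma(L,L')+\frac12\sum_{j=1}^{n-1}\beta_j(L,L').
\]
\end{thm}

The following examples show that this is sharp.

\begin{thm}\label{thm:sharp}
For all $n\geq1$ and $\delta>0$ there is an equator $L$ which meets $L_0$ transversely in $2n$ points and satisfies $d_H(L_0,L)\geq\lceil n/2\rceil\,\alpha-\delta$.
\end{thm}

Since $\beta_j\leq\gamma\leq\alpha$ (see Lemma \ref{lem:shrink}), the two theorems give:

\begin{cor}\label{cor:main}
For $L,L'$ as in Theorem \ref{thm:main},
\[
\gamma(L,L')\leq d_H(L,L')\leq\frac{n+1}{2}\,\gamma(L,L').
\]
For every odd $n$ the constant $\frac{n+1}2$ is optimal, and none of the $n$ coefficients in Theorem \ref{thm:main} can be lowered.
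\end{cor}

For even $n$ our results only place the optimal constant between $\frac n2$ and $\frac{n+1}2$. The inequality $d_H\leq\gamma+\beta_2+\beta_4+\cdots$ would close this gap, but we do not know whether it holds.

We also prove a bound that does not involve the number of intersection points. Grade the Floer complex so that the differential has degree $-1$ and the homology lies in degrees $0$ and $1$. Let $\beta^{(k)}$ be the length of the longest finite bar in degree $k$, or $0$ if there is none.

\begin{thm}\label{thm:graded}
Let $L,L'$ be transverse equators, and let $m$ be the largest difference between the degrees of two intersection points. Then
\[
d_H(L,L')\leq\gamma(L,L')+\sum_{k\neq0}\beta^{(k)}(L,L')\leq m\,\gamma(L,L').
\]
\end{thm}

\subsection{Relation to previous work.}
To our knowledge, \eqref{eq:dietzsch} was the best available upper bound in terms of the barcode. The earlier upper bounds involve the total area instead. For diameters of a disc of area $1$, Khanevsky \cite{Kha} proved $d_H\leq\frac18\#(L\cap L')+1$ and showed that the optimal slope is at least $\frac1{16}$. He also states the analogous linear bound for the cylinder. Corollary \ref{cor:main} implies
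\[
d_H(L,L')\leq\tfrac18\big(\#(L\cap L')+2\big)\operatorname{Area}(\Sigma),
\]
and by Theorem \ref{thm:sharp} the optimal slope for the cylinder is exactly $\frac18$. Humili\`ere \cite{Hum} bounded the distance between diameters in terms of the Maslov indices of their intersection points. Theorem \ref{thm:graded} is a barcode counterpart of his result.

We use Khanevsky's trees and the deletion of leaves from \cite{Kha}, and Lemma \ref{lem:shrink} extends Dietzsch's observation that a shortest bar comes from a leaf. Shifting actions by a multiple of the Maslov index is a combinatorial version of curve shortening flow; compare \cite{PW}. The curves in Theorem \ref{thm:sharp} are spirals like those of \cite{Kha}, and the idea of comparing embeddings into spheres of different sizes comes from \cite{EP,Kha}.

\subsection{Outline of proof}\label{subsec:outline}
By Hamiltonian invariance it suffices to treat a pair $(L_0,L)$. Put $P=L_0\cap L$. We keep the two curves fixed and vary the area form. The areas of the components of $\Sigma\setminus(L_0\cup L)$ are affine functions of the action $\A\colon P\to\R$. Let $\K\subset\R^P$ be the polyhedron on which they are all non-negative. It is compact modulo constants. The Hofer distance and the barcode define continuous functions $d,\gamma,\beta_j$ on $\K$, and we set
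\[
S=\gamma+\sum_j\beta_j,\qquad \Psi=S+\gamma .
\]
Our aim is to prove $d\leq\Psi/2$ on $\K$. Two geometric facts enter. The first is
\begin{equation}\label{eq:lip}
|d(\A)-d(\A')|\leq\osc(\A-\A')
\end{equation}
(Lemma \ref{lem:moser}). The second is that a bigon, or \textit{leaf}, of area zero can be deleted without changing $d$ or $\Psi$ (Lemma \ref{lem:delete}). The main step is the following.

\begin{prop}\label{prop:main}
Suppose that all leaves have positive area at $\A\in\K$. Then there is a non-constant $v\in\R^P$ such that, for all small $t>0$, we have $\A-tv\in\K$ and
\[
\Psi(\A-tv)\leq\Psi(\A)-2t\osc v .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove $d\leq\Psi/2$ on $\K$ by induction on $n$. Fix $\eta>0$ and let $\A$ maximise $f=d-\frac{1+\eta}{2}\Psi$. If all leaves had positive area, Proposition \ref{prop:main} and \eqref{eq:lip} would give $f(\A-tv)\geq f(\A)+\eta t\osc v$. So some leaf has area zero. If $n=1$, then $d(\A)=0$ by Lemma \ref{lem:delete}. If $n\geq2$, we delete the leaf and get $d(\A)\leq\Psi(\A)/2$ from the induction hypothesis. As $\Psi\geq0$, in both cases $\max f\leq0$. Now let $\eta\to0$.
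\end{proof}

\subsection{Organisation of the paper}
Section \ref{sec:HF} describes the grading and the filtration of the Floer complex in terms of trees. Section \ref{sec:areas} studies how the Hofer distance and the barcode depend on the areas, and contains the proof of Theorem \ref{thm:graded}. We prove Proposition \ref{prop:main} in section \ref{sec:descent} and Theorem \ref{thm:sharp} in section \ref{sec:sharp}.

\section{Persistent Floer homology}\label{sec:HF}
The complex $\CF(L_0,L)$ has basis $P$. Its differential counts lunes, that is, immersed bigons with convex corners; see \cite{dSRS} and \cite[Section 2]{Die}. It does not depend on the area form. It is graded by the Maslov index $\mu\colon P\to\Z$, which drops by one along every lune.

\subsection{Faces and trees}
The components of $L_0\setminus P$ and $L\setminus P$ are the \textit{$L_0$-edges} and \textit{$L$-edges}. The components of $\Sigma\setminus(L_0\cup L)$ are the \textit{faces}. The two faces containing the ends of $\Sigma$ are the \textit{roots}, and a \textit{leaf} is any other face with just two corners. The \textit{type} of a face records on which side of $L_0$ and on which side of $L$ it lies. The four faces at a point of $P$ have four different types. In particular, the corners of a face are distinct points.

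A corner of a face $F$ is \textit{positive} if the oriented boundary of $F$ passes there from $L$ to $L_0$, and \textit{negative} otherwise. These signs alternate around each face and around each point of $P$.

As in \cite{Kha}, the faces on one side of $L$, joined across $L_0$-edges, form a tree containing one root. This gives two \textit{$L_0$-trees}, whose edges alternate along $L_0$. Exchanging the curves gives two \textit{$L$-trees}. So every face other than a root has an $L_0$-parent and an $L$-parent, from which it is separated by its two \textit{parent edges}. All other edges of a face are its \textit{child edges}.

Every edge separates a child from a parent. Its \textit{upper end} is the end at which the child has a positive corner. The child and its descendants form an embedded lune from the upper end to the lower end, so the degrees of the two ends differ by one. The \textit{level} of an edge is the degree of its lower end. We say that an edge \textit{goes up} from its lower end and \textit{goes down} from its upper end.

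For a leaf $J$ we use the following notation:
\begin{itemize}
\item $q$ is its positive corner and $p$ its negative corner,
\item $G$ is its $L$-parent and $G'$ its $L_0$-parent,
\item $F_q$ and $F_p$ are the faces opposite to $J$ at $q$ and at $p$.
\end{itemize}
Let $n\geq2$. Then $F_q\neq F_p$, because they are joined to $G$ by different edges of an $L_0$-tree. To \textit{delete} $J$ is to isotope $L$ across $J$. This removes $q$ and $p$, merges $F_q$ with $F_p$, and preserves the degrees of the other points.

\subsection{Grading}
All edges of a root are child edges. So its positive corners have a common degree, and its negative corners have degree one higher. These degrees are the same for both roots: this is clear for $n=1$, and for $n\geq 2$ each root keeps a corner when a leaf is deleted. We normalise them to be $0$ and $1$. Then $\HF(L_0,L)$ has rank one in degrees $0$ and $1$, again by reduction to $n=1$. Put $P_k=\mu^{-1}(k)$.

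\begin{lem}\label{lem:face}
The two parent edges of a non-root face $F$ have the same level $k$. Their upper ends are joined in $\partial F$ by a path with degrees $k+1,k+2,k+1,\dots,k+1$. Their lower ends are joined by a path with degrees $k,k-1,k,\dots,k$. Either path may be a single point. The corners of degree $k\pm1$ are positive, and those of degree $k$ or $k+2$ are negative.
\end{lem}

\begin{proof}
Walk around $F$ so that $L$-edges lead from positive to negative corners. A child edge raises the degree if it lies on $L$ and lowers it if it lies on $L_0$. A parent edge does the opposite. Start at the upper end of the $L_0$-parent edge, of degree $k+1$. The degree alternates between $k+1$ and $k+2$ until the $L$-parent edge takes it from $k+1$ to $k$. It then alternates between $k$ and $k-1$.
\end{proof}

We call $k$ the \textit{level} of $F$, and the two paths its \textit{upper} and \textit{lower path}. The children of $F$ have level $k+1$ (\textit{up-children}) or $k-1$ (\textit{down-children}). The number of up-children is the same in the $L_0$-tree as in the $L$-tree, and so is the number of down-children. Children of roots have level $0$.

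It follows that a face of even level lies above one curve and below the other, whereas a face of odd level lies above both or below both. So only two types occur at level $k$, and each tree contains one of the two. As we travel along $L_0$ in the positive direction, we run an edge upwards exactly when its child lies below $L_0$. Hence both types occur equally often at level $k$, say $n_k$ times. We have
\[
\sum_k n_k=n,\qquad \#P_k=n_k+n_{k-1},
\]
and $n_k>0$ exactly for $k$ in an interval $[l,h]$ containing $0$. Thus $\osc\mu=h-l+1$.

\begin{lem}\label{lem:stem}
Let $0\leq k<h$. Each of the four trees contains a face of level $k$ with an up-child. It also contains a face of level $k$ which is neither a leaf nor a down-child in that tree.
\end{lem}

\begin{proof}
Take the last and the first face of level $k$ on a path from the root to a face of level $h$.
\end{proof}

\subsection{Filtration and barcode}
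The action is $\A=(f_0-f)|_P$, where $f_0$ and $f$ are primitives of $\lambda$ on $L_0$ and $L$. By Stokes' theorem the area of a face is
\begin{equation}\label{eq:area}
a_F(\A)=\sum_{x\text{ positive}}\A(x)-\sum_{x\text{ negative}}\A(x),
\end{equation}
where $x$ runs over the corners of $F$, and where $\alpha$ is added if $F$ is a root. We use this formula for arbitrary $\A\in\R^P$ and put
\[
\K=\{\A\in\R^P\mid a_F(\A)\geq0\text{ for all faces }F\}.
\]
The numbers $a_F(\A)$ on one side of either curve add up to $\alpha$. They determine $\A$ up to a constant, because the drop of $\A$ along an edge is the sum of $a_F(\A)$ over the child and its descendants. So $\K$ is compact modulo constants.

Let $\A$ lie in the interior of $\K$. Choose an area form, equal to $\omega$ outside a compact set, that gives each face the area $a_F(\A)$. We say that it \textit{realises} $\A$. The action for this form is $\A$, so $\A$ filters $\CF(L_0,L)$. The barcode can be read off a homogeneous Jordan basis \cite{Bar}, \cite[Section 2.3]{Die}. Its endpoints are Lipschitz in $\A$, so it extends continuously to $\K$ if we allow bars of length zero.

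The infinite bars start at
\[
c_i(\A)=\min_{z}\max_{x\in z}\A(x),\qquad i=0,1,
\]
where $z$ runs over the cycles of degree $i$ that are not boundaries. We put $\gamma(\A)=c_1(\A)-c_0(\A)$ for all $\A\in\R^P$. Lemma \ref{lem:shrink} will show that $\gamma\geq0$ on $\K$, so this is the spectral distance. It depends only on the values of $\A$ on $P_0\cup P_1$. Moreover $\gamma(\A-t\mu)=\gamma(\A)-t$, and for $t\geq0$
\begin{equation}\label{eq:gamma}
\gamma(\A-tv)\leq\gamma(\A)-t\Big(\min_{P_1}v-\max_{P_0}v\Big).
\end{equation}

Along $\A-tv$ the area of $F$ grows at the \textit{rate} $\sum_{x\text{ negative}}v(x)-\sum_{x\text{ positive}}v(x)$. We call $v$ \textit{admissible} if only leaves have negative rate.

Suppose that $v$ drops by one along the edges of a set $E$ of $L_0$-edges and is constant along all other $L_0$-edges. We then say that $v$ \textit{belongs to} $E$. The rate of a face is the number of its child edges in $E$, minus one if its $L_0$-parent edge is in $E$. So $v$ is admissible if $E$ is \textit{closed}, meaning that every non-leaf with a parent edge in $E$ has a child edge in $E$. In particular $\mu$ is admissible.

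\section{Changing the areas}\label{sec:areas}
In this section we establish the two geometric facts used in section \ref{subsec:outline}. We then compute the barcode by deleting leaves.

\subsection{Effect on the Hofer distance}

\begin{lem}\label{lem:moser}
Let $\omega_0$ and $\omega_1$ realise $\A_0$ and $\A_1$. Then the Hofer distances from $L_0$ to $L$ with respect to $\omega_0$ and $\omega_1$ differ by at most $\osc(\A_1-\A_0)$.
\end{lem}

\begin{proof}
Write $\omega_1-\omega_0=\mathrm{d}\sigma$ with $\sigma$ compactly supported. Both curves bisect both forms, so $\sigma$ is exact on both curves. After subtracting an exact form we have $\sigma|_{L_0}=0$ and $\sigma|_L=\mathrm{d}g$. By Stokes' theorem and \eqref{eq:area}, $g|_P=\A_1-\A_0$ up to a constant. Every function on $L$ vanishing on $P$ extends to a compactly supported function vanishing on $L_0$. Adding the differential of such a function to $\sigma$, we arrange
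\[
0\leq g\leq\osc(\A_1-\A_0)\quad\text{on }L.
\]
Extend $g$ to a compactly supported function with the same bounds.

Let $\omega_t=\omega_0+t\,\mathrm{d}\sigma$, and let $\psi_t$ be the flow of the vector field $X_t$ with $\iota_{X_t}\omega_t=-\sigma$. Then $\psi_t^*\omega_t=\omega_0$ and $\psi_t(L_0)=L_0$. Contracting $\omega_0$ with the velocity of $\psi_t^{-1}(L)$ gives the restriction of $\psi_t^*\sigma$, which is $\mathrm{d}(g\circ\psi_t)$. So this path of curves is generated, up to sign, by the Hamiltonian $g\circ\psi_t$. Its Hofer length for $\omega_0$ is at most $\osc(\A_1-\A_0)$. Finally, $\psi_1$ identifies $(\omega_0,L_0,\psi_1^{-1}(L))$ with $(\omega_1,L_0,L)$.
\end{proof}

Hence the Hofer distance is a function $d(\A)$ on the interior of $\K$. It satisfies \eqref{eq:lip} and extends continuously to $\K$.

\subsection{Deletion of a leaf}

\begin{lem}\label{lem:delete}
Let $J$ be a leaf of area zero at $\A\in\K$. If $n=1$, then $d(\A)=\gamma(\A)=0$. If $n\geq2$, let $P',\K',d',\gamma'$ refer to the pair obtained by deleting $J$, and put $\A'=\A|_{P'}$. Then $\A'\in\K'$, $d'(\A')=d(\A)$ and $\gamma'(\A')=\gamma(\A)$. The finite bars have the same lengths and degrees, except that one bar of length zero and degree $\mu(p)$ disappears.
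\end{lem}

\begin{proof}
If $n=1$, then $\A$ is constant. It is a limit of the actions of graphs of $t\,\mathrm{d}f$ as $t\to0$, where $f$ is a Morse function on $S^1$ with two critical points.

Let $n\geq2$. Since $\A(q)=\A(p)$, the merged face has area $a_{F_q}+a_{F_p}$ and the other faces keep their areas. So $\A'\in\K'$. Realise an interior point of $\K'$ close to $\A'$. The deletion is undone by pushing a finger along an arc in the merged face. Choose this arc so that it cuts the face into parts of area close to $a_{F_q}$ and $a_{F_p}$.

Take Darboux coordinates $(x,y)$ on a thin rectangle around the arc, in which the moving curve is $y=0$ and $L_0$ is $y=1$. Replace $y=0$ by the graph of $f'(x)$, where $f$ is compactly supported and the graph stays in the rectangle and crosses $y=1$ twice. We can make $\int|f'|$ as small as we like, and the move is generated by a cut-off of $\pm f(x)$. So it has small Hofer norm, and it produces a pair diffeomorphic to $(L_0,L)$ whose action is close to $\A$.

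Passing to the limit gives $d'(\A')=d(\A)$. The graded barcode, taken up to a shift, is Lipschitz in Hofer's metric \cite{KS}. So $\gamma$ and the bars of positive length agree too. The degree of the lost bar is determined by the numbers $\#P_k$.
\end{proof}

\subsection{Effect on the barcode}
Given $\A\in\K$, follow the path $\A-t\mu$. Every leaf shrinks at unit speed, and no other face shrinks. Whenever a leaf reaches area zero, delete it and continue. Stop when two points remain and their leaves have area zero. This \textit{shrinking process} arranges $P$ into pairs $(q_1,p_1),\dots,(q_n,p_n)$, the corners of the successive leaves. The $i$-th pair disappears at time $\A(q_i)-\A(p_i)$.

\begin{lem}\label{lem:shrink}
The finite bars of $\A$ have lengths $\A(q_i)-\A(p_i)$ and degrees $\mu(p_i)$, for $i<n$, and $\gamma(\A)=\A(q_n)-\A(p_n)$. Exactly $n_k$ of the points $p_i$ have degree $k$. Moreover $0\leq\beta_j\leq\gamma\leq\alpha$.
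\end{lem}

\begin{proof}
Subtracting $t\mu$ does not change the order of the actions within a degree. So it preserves a homogeneous Jordan basis, and it shortens $\gamma$ and every finite bar by $t$. The first claim now follows from Lemma \ref{lem:delete}, and it implies $0\leq\beta_j\leq\gamma$. The second follows from $\#P_k=n_k+n_{k-1}$ by induction on $k$. Finally, the area of a root grows at rate at least $1$, does not drop at deletions, and never exceeds $\alpha$. So the process ends by time $\alpha$.
\end{proof}

The same argument shows that if $n\geq2$ and $P'$ is obtained by deleting a leaf of minimal area at $\A\in\K$, then
\begin{equation}\label{eq:forget}
\gamma(\A)=\gamma'(\A|_{P'}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
At any time of the shrinking process, the oscillation of $\mu$ on the remaining points is the number of different degrees of the remaining $p_i$. By \eqref{eq:lip} and Lemma \ref{lem:delete}, $d(\A)$ is at most the time integral of this number. Degree $0$ remains until time $\gamma$, and a degree $k\neq0$ remains until time $\beta^{(k)}\leq\gamma$. At the start there are $m$ degrees.
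\end{proof}

We write $\langle\eps,v\rangle=\sum_{x\in P}\eps(x)v(x)$.

\begin{lem}\label{lem:signs}
For every $\A\in\K$ there is $\eps\colon P\to\{\pm1\}$ with the following properties.
\begin{enumerate}
\item $S(\A-tv)\leq S(\A)-t\langle\eps,v\rangle$ whenever $\A-tv\in\K$.
\item $\eps=-1$ at exactly $n_k$ points of $P_k$.
\item There is a leaf $J$ of minimal area with $\eps(q)=1$ and $\eps(p)=-1$.
\item If two points are negative (respectively positive) corners of the same two faces, then $\eps$ is not $-1$ (respectively $+1$) at both.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that $S$ is concave. Let $V\subset\CF(L_0,L)$ be spanned by the boundaries and the cycles of degree $0$. Call $I\subset P$ a \textit{base} if the coordinate projection $V\to\Z_2^I$ is an isomorphism. Suppose that $\A$ is injective. A Jordan basis contains an orthogonal basis $f_1,\dots,f_n$ of $V$, whose actions are $c_0$ and the left endpoints of the finite bars. The leading points of the $f_i$ are distinct and form a base. For any base $I$, a non-zero term of the determinant matches each $f_i$ with a point of $I$ occurring in it. Hence
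\[
S(\A)=\sum_{x\in P}\A(x)-2\sum_i\A(f_i)=\sum_{x\in P}\A(x)-2\max_{I\text{ base}}\sum_{x\in I}\A(x).
\]
By continuity the last expression equals $S$ on all of $\K$, and it is concave.

Now let $\A$ be an interior point at which the differences $\A(x)-\A(y)$, $x\neq y$, are distinct. The sequence of pairs $(q_i,p_i)$ is then constant near $\A$. Put $\eps(q_i)=1$ and $\eps(p_i)=-1$. By Lemma \ref{lem:shrink}, $S=\langle\eps,\cdot\rangle$ near $\A$, so (1) follows from concavity. Property (2) is part of the same lemma, and for (3) we take the first leaf.

For (4), note that deletions never split a face. So as long as both points remain, neither is the negative corner of a leaf, and the first to disappear has $\eps=1$. Positive corners are treated in the same way.

An arbitrary $\A\in\K$ is a limit of such interior points with a common sequence of pairs, and all four properties pass to the limit.
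\end{proof}

\section{A direction of descent}\label{sec:descent}
This section proves Proposition \ref{prop:main}. Fix $\A\in\K$ at which all leaves have positive area, and choose $\eps$ and $J$ as in Lemma \ref{lem:signs}. If $v$ is admissible, then $\A-tv\in\K$ for small $t>0$. We call a non-constant admissible $v$ \textit{good} if one of the following holds:
\begin{itemize}
\item $\langle\eps,v\rangle\geq2\osc v$, and $\gamma(\A-tv)\leq\gamma(\A)$ for small $t>0$;
\item $\langle\eps,v\rangle\geq2\osc v-1$, and $v-\mu$ is constant on $P_0\cup P_1$.
\end{itemize}
In the second case $\gamma$ decreases at unit speed. So by Lemma \ref{lem:signs}(1) it suffices to find a good $v$. By \eqref{eq:gamma}, the condition on $\gamma$ in the first case holds whenever $\min_{P_1}v\geq\max_{P_0}v$. We use this without further mention.

The reflection $r\mapsto-r$ exchanges positive and negative corners. It replaces $\A,v,\eps$ by their negatives, $\mu$ by $1-\mu$, level $k$ by level $-k$, and up-children by down-children. By Lemma \ref{lem:shrink} it preserves $S$ and $\gamma$. We refer to this as \textit{symmetry}.

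The basic candidates are the truncations $\mu_k=\max(\mu-k,0)$ for $l\leq k\leq h$. The function $\mu_k$ belongs to the set $E_k$ of all $L_0$-edges of level at least $k$. This set is closed if every face of level $k$ is a leaf or has an up-child. By Lemma \ref{lem:signs}(2), the sum of $\eps$ over the points of degree greater than $k$ is $n_k$. Hence
\begin{equation}\label{eq:trunc}
\osc\mu_k=h-k+1,\qquad\langle\eps,\mu_k\rangle=n_k+\dots+n_h .
\end{equation}
Thus only the levels with $n_k=1$ cause difficulty. We handle them with two lemmas, proved below.

\begin{lem}\label{lem:parity}
Let $i<j$, and let $E$ be a closed set consisting of $2,4,\dots,4,2$ edges of levels $i,i+1,\dots,j$. Let $u$ belong to $E$. Assume that $u-\mu$ is constant on the set of ends of edges of $E$, and that $\langle\eps,u\rangle\geq2(j-i)$. Then there is a non-constant admissible $v$, belonging to a subset of $E$, with $\langle\eps,v\rangle\geq2\osc v$. It is minimal wherever $u$ is minimal, and maximal wherever $u$ is maximal.
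\end{lem}

In particular, $v$ is good if $u$ is minimal on $P_0$ or maximal on $P_1$.

\begin{lem}\label{lem:last}
If $l<0<h$ and $(n_l,\dots,n_h)=(1,2,\dots,2,1)$, then there is a good $v$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Suppose that $n_i=1$ for some $0\leq i<h$, and take the largest such $i$. By Lemma \ref{lem:stem}, both faces of level $i$ have up-children and no face of level $i+1$ has a down-child. So $E_i$ and $E_{i+1}$ are closed. By \eqref{eq:trunc}, $\mu_{i+1}$ is good unless $(n_i,\dots,n_h)=(1,2,\dots,2,1)$, where there may be no entries $2$. In that case Lemma \ref{lem:parity}, applied to $u=\mu_i$, gives a good $v$.

By symmetry we are also done if $n_i=1$ for some $l<i\leq0$. So we may assume $n_k\geq2$ for $l<k<h$, and also $n_0\geq 2$ unless $l=h$. If $n\geq2(h-l+1)-1$, then $\mu$ is good. Otherwise Lemma \ref{lem:last} applies.
\end{proof}

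\begin{proof}[Proof of Lemma \ref{lem:parity}]
Contract the $L_0$-edges outside $E$. Then $u$, shifted by a constant, describes a closed walk on $\{i,\dots,j+1\}$. It runs the levels $i,\dots,j$ upwards $1,2,\dots,2,1$ times, and downwards equally often. It has a unique lowest vertex $x_-$ and a unique highest vertex $x_+$.

Split $E=E^+\sqcup E^-$ according to the two $L_0$-trees. Both parts are closed. Each consists of the upward steps at the levels of one parity and the downward steps at the levels of the other parity. So each has $j-i$ upward and $j-i$ downward steps. Hence there are integer-valued, non-constant, admissible functions $v^\pm$ belonging to $E^\pm$, and $v^++v^-=u$ up to a constant.

Consider either arc of the walk, run from $x_-$ to $x_+$. The other arc crosses every level, so this one has at most one downward step at each level, and none at levels $i$ and $j$. A downward step at level $k$ is preceded by some upward step at level $k-1$ and followed by some upward step at level $k+1$. All three lie in the same part $E^\pm$. So every initial segment and every final segment of the arc has at least as many upward as downward steps in $E^\pm$. This gives $v^\pm(x_-)\leq v^\pm\leq v^\pm(x_+)$. Therefore $\osc v^++\osc v^-=j-i+1$, and
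\[
\big(\langle\eps,v^+\rangle-2\osc v^+\big)+\big(\langle\eps,v^-\rangle-2\osc v^-\big)\geq-2 .
\]
The edges of one $L_0$-tree pair up the points of $P$, so
\[
\langle\eps,v^\pm\rangle\equiv\sum_{x\in P}v^\pm(x)\equiv\#E^\pm\equiv0\pmod 2 .
\]
Both brackets are thus even, and one of them is non-negative.
\end{proof}

In the situation of Lemma \ref{lem:last}, one could apply Lemma \ref{lem:parity} to $u=\mu$, but the resulting $v$ might increase $\gamma$. We use the leaf $J$ instead. Below, $\one_I$ is the indicator function of $I\subset P$. Adding $\one_x$ to a function lowers by one the rates of the two faces with a positive corner at $x$, and raises by one the rates of the other two faces at $x$.

\begin{proof}[Proof of Lemma \ref{lem:last}]
By \eqref{eq:trunc}, $\langle\eps,\mu_k\rangle=2(h-k)+1$ for $l<k\leq h$. So $\mu_0$ is good if it is admissible. Together with symmetry this shows:
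\begin{itemize}
\item[$(*)$] We are done if all non-leaves of level $0$ have up-children, or if they all have down-children.
\end{itemize}
By symmetry we may assume that the level $k$ of $J$ is non-negative.

\smallskip
\textit{Case 1: $k<h$.} Suppose that a face of level $k+1$ has down-children. In one of its two trees they have the type of $J$. That tree has two faces of level $k$, and by Lemma \ref{lem:stem} the one different from $J$ is not a down-child. Hence:
\begin{itemize}
\item[$(**)$] A face of level $k+1$ with a down-child is $G$ or $G'$, and it has only one down-child in each tree.
\end{itemize}
The face $F_q$ has a positive corner of degree $k+1\geq1$, so it has level $k$ or $k+2$.

\textit{(a) $F_q$ has level $k$ and has an up-child.} Put $v=\mu_{k+1}+\one_q$. Under $\mu_{k+1}$ the face $F_q$ has rate at least $1$. By $(**)$, the only non-leaves that can have negative rate are $G$ and $G'$, and their rates are at least $-1$. So $v$ is admissible. It is good, since $\osc v=h-k$ and $\langle\eps,v\rangle=2(h-k)$.

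\textit{(b) $F_q$ has level $k$ and no up-child.} All edges go down from $q$, so $q$ is not the lower end of a parent edge. By $(**)$, no face of level $k+1$ has a down-child. The faces $J$ and $F_q$ have different types and no up-children, so the other two faces of level $k$ have up-children. Therefore $E_k$ remains closed when the two $L_0$-edges at $q$ are removed. The function $u=\mu_k-\one_q$ belongs to this set and is minimal on $P_0$, and $\langle\eps,u\rangle=2(h-k)$. Lemma \ref{lem:parity} gives a good $v$.

\textit{(c) $F_q$ has level $k+2$.} Then $G$ and $G'$ are down-children of $F_q$, and $p$ is an interior point of both their lower paths. So $F_p$ is a down-child of both, and its parent edges meet at $p$. The $L_0$-tree of $F_p$ already contains two faces of level $k+1$, namely $G$ and an ancestor of $F_q$. So $F_p$ has no up-child, and it is a leaf. The other two faces of level $k$ have up-children, so $(*)$ applies if $k=0$.

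Let $k\geq1$. By $(**)$, adding the two $L_0$-edges at $p$ to $E_{k+1}$ gives a closed set. The function $u=\mu_{k+1}-\one_p$ belongs to it, and $\langle\eps,u\rangle=2(h-k)$. Let $v$ be given by Lemma \ref{lem:parity}. Since $n_k=2$, the points of degree at most $k$ other than $p$ are consecutive on $L_0$. So $v$ is constant on them, and $v$ is minimal at $p$. It follows that $\gamma(\A-tv)=\gamma(\A+ct\one_p)$ for some $c\geq0$. Along $\A+ct\one_p$ only the leaves $J$ and $F_p$ shrink, and they do so at the same speed. So for small $t$ this point lies in $\K$, and $J$ still has minimal area. By \eqref{eq:forget}, $\gamma$ does not change, and $v$ is good.

\smallskip
\textit{Case 2: $k=h$.} Now $P_{h+1}=\{q\}$, and $P_h$ has three points, of which only $p$ has $\eps=-1$. The faces of level $h$ are $J$ and $F_q$. The faces $G$ and $G'$ have level $h-1$, with upper paths $p,q,y$ and $p,q,y'$. They are the $L_0$-parent and the $L$-parent of $F_q$, respectively. If $F_q$ is a leaf, then $y=y'$ and $\one_{\{q,y\}}$ is good, since only $J$ has negative rate.

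Otherwise the lower path of $F_q$ is $y,z,y'$ for some $z$, because $p$ is not a corner of $F_q$. Name the faces around $y$ in cyclic order $G,F_q,X,Y$, and those around $y'$ in cyclic order $G',F_q,X',Y'$. Only one edge goes up from $y$, and only one from $y'$. So $X$ and $X'$ have level $h-1$ and no up-children. In the $L_0$-trees we have the parent-to-child relations
\[
F_p\to G\to F_q\to X',\qquad Y\to X,\qquad Y'\to G'\to J .
\]
In the $L$-trees the same relations hold with $G,X,Y$ and $G',X',Y'$ exchanged.

If $X$ is a leaf, then $\one_{\{q,y\}}$ is good, since only $J$ and $X$ have negative rate. The same goes for $X'$ and $\one_{\{q,y'\}}$. So assume that $X$ and $X'$ have down-children.

If $h=1$, then $G$ and $X'$ are the only faces of level $0$ in their $L_0$-tree, so $F_p$ is a root. Its rate under $\mu$ is positive, and hence $v=\mu-\one_{\{q,p\}}$ is admissible. It is good, as $\osc v=h-l$ and $\langle\eps,v\rangle=n=2(h-l)$. From now on let $h\geq2$.

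\textit{Step 1.} We call two faces of the same level \textit{twins} if they have down-children but no up-children, and the $L_0$-parent edge of each has the same lower end as the $L$-parent edge of the other. We claim that $X$ and $X'$ are twins.

Let $N$ be opposite to $F_q$ at $z$. It is an $L_0$-child of $X$ and an $L$-child of $X'$, so $N\neq Y,Y'$. The faces $N,Y,Y'$ have the type of $J$ and level $h-2$. Since $n_{h-2}=2$, we get $Y=Y'$. The upper path of $Y$ therefore contains a segment $y,z',y'$. Its two edges lie on different curves. So they are parent edges either of $X$ and $X'$, which proves the claim, or of $G$ and $G'$.

Suppose the latter. A down-child of $G'$ in the $L_0$-tree would be $Y$ or $N$. But $Y$ is the parent of $G'$, and $N$ is a child of $X\neq G'$. So $G'$ has no down-child, and likewise $G$ has none. Thus all parent edges of $G$ and $G'$ end at $z'$. The two that start at $p$ then form the whole boundary of $F_p$. So $F_p$ has only child edges and is a root, which contradicts $\mu(p)\geq2$.

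\textit{Step 2.} Consider twins of level $i\geq1$, and let $b,b'$ be the lower ends of their parent edges. By Lemma \ref{lem:signs}(4),
\begin{equation}\label{eq:twins}
\eps(b)+\eps(b')\geq0 .
\end{equation}
By Lemma \ref{lem:stem} each twin has just one down-child in each tree. So the lower paths are $b,w,b'$ and $b,w',b'$. The two edges going down from $b$ lie on different curves. They are the parent edges of a face of level $i-1$ without up-children. The same holds at $b'$. The two new faces have different types. They are leaves if $w=w'$, and twins otherwise. Starting from $X$ and $X'$, we repeat this until we reach two leaves or reach level $0$.

\textit{Step 3.} Suppose that we reach two leaves of positive level, with common corner $w$. Let $I$ consist of $q,y,y'$, all the pairs $b,b'$ met on the way, and $w$. By \eqref{eq:twins}, $\langle\eps,\one_I\rangle\geq3-1=2$. Under $\one_I$ the faces $J,G,G',Y$ have rates $-1,0,0,1$. Every other face has all or none of its corners in $I$, so it has rate $0$. As $I\cap P_0=\emptyset$, the function $\one_I$ is good.

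\textit{Step 4.} Suppose that we reach faces $Z,Z'$ of level $0$. They have no up-children, and all their parents have level $1$. So the other two faces of level $0$ have up-children, and all their parents are roots. By $(*)$ we may assume that $Z,Z'$ are twins and that one of the other two faces has no down-child. Its parent edges then meet at a point $x\in P_0$, which is a corner of both roots. So all edges at $x$ are child edges of roots.

Let $E$ consist of all $L_0$-edges of level at most $0$, except the two at $x$. It is closed, because $Z$ and $Z'$ have down-children and no face of level $-1$ has an up-child. The function $u=\min(\mu,1)+\one_x$ belongs to $E$ and is maximal on $P_1$, and
\[
\langle\eps,u\rangle=n_l+\dots+n_0+\eps(x)\geq2|l| .
\]
Lemma \ref{lem:parity} gives a good $v$.
\end{proof}

\section{Sharpness}\label{sec:sharp}
To prove Theorem \ref{thm:sharp} we compare spectral invariants in two spheres. For $s>0$, let $S_s$ be the sphere obtained by attaching a cap of area $s$ to each end of $\Sigma$. The curve $L_0\subset S_s$ is monotone and has non-zero quantum homology over $\Z_2$. We use the spectral invariant $\ell_s$ of its fundamental class. By \cite[Section 1.1]{LZ} it has the following properties.
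\begin{enumerate}
\item $\ell_s(H)-\ell_s(H')\leq\int_0^1\max(H_t-H'_t)\,\mathrm{d}t$.
\item If $H_t|_{L_0}=c(t)$, then $\ell_s(H)=\int_0^1c(t)\,\mathrm{d}t$.
\item $\ell_s$ is subadditive under concatenation of Hamiltonians.
\item $\ell_s(H)$ lies in the action spectrum of $H$ relative to $L_0$.
\item $\ell_s(H)$ depends only on $\int_0^1\!\int H_t\,\omega\,\mathrm{d}t$ and on the homotopy class of the path $\phi^H_t$ with fixed ends.
\end{enumerate}

By Moser's argument and \cite{ES}, the group of compactly supported symplectomorphisms of a cylinder has contractible components, indexed by the powers of the Dehn twist. The Hamiltonian group is the kernel of the real-valued flux on the identity component, so it is contractible too. By (5) and the homotopy invariance of the Calabi integral, $\ell_s$ is therefore a function on $\Ham(\Sigma)$. It is computed from any compactly supported Hamiltonian.

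\begin{lem}\label{lem:lower}
For $\phi\in\Ham(\Sigma)$ and $s,s'>0$ we have $d_H(L_0,\phi(L_0))\geq\ell_s(\phi)+\ell_{s'}(\phi^{-1})$.
\end{lem}

\begin{proof}
By (1) and (2), the right-hand side is at most the Hofer norm of $\phi$. So it suffices to show that it is unchanged when $\phi$ is replaced by $\phi\kappa$, where $\kappa\in\Ham(\Sigma)$ preserves $L_0$.

Such a $\kappa$ is joined to the identity by a Hamiltonian isotopy preserving $L_0$. Indeed, an isotopy of this kind first makes $\kappa$ the identity near $L_0$. On the two halves of $\Sigma$ it then represents opposite powers of the Dehn twist, which we remove by full rotations of $L_0$. The fluxes on the two halves are now opposite, and we remove them with a Hamiltonian that is constant near $L_0$. What remains is Hamiltonian on each half.

By (2), $\ell_s(\kappa)=-\ell_s(\kappa^{-1})=c$ for a number $c$ independent of $s$. By (3), $\ell_s(\phi\kappa)=\ell_s(\phi)+c$ and $\ell_{s'}(\kappa^{-1}\phi^{-1})=\ell_{s'}(\phi^{-1})-c$.
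\end{proof}

\begin{lem}\label{lem:circle}
If an autonomous $H$ equals $c$ on a circle bisecting the area of $S_s$, then $\ell_s(H)\geq c$.
\end{lem}

\begin{proof}
Let $\psi$ be a Hamiltonian diffeomorphism of $S_s$ taking $L_0$ to the circle. The flow of $H\circ\psi$ is the conjugate of the flow of $H$ by $\psi$. So (2), (3) and (5) give
\[
kc=\ell_s(kH\circ\psi)\leq k\,\ell_s(H)+C
\]
for all positive integers $k$, with $C$ independent of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $s$ be small. On a round sphere of area $2(\alpha+s)$, let $a$ be the function giving the area south of the parallel through a point. The time-one map of $f(a)$ rotates each parallel by $f'(a)$ full turns. Identify $S_s$ with this sphere so that $L_0$ is a great circle through the poles and both caps lie in $\{a<3s\}$.

The Hamiltonian $R=\frac n2a$ generates a rotation by $n\pi$, which preserves $L_0$. Its chords form a connected family that contains the constant chord at the south pole, where $R=0$. So its action spectrum lies in $(\alpha+s)\Z$. Lemma \ref{lem:circle}, applied to the parallel $a=\alpha+s$, gives $\ell_s(R)\geq\frac n2(\alpha+s)$. By (4),
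\[
\ell_s(R)\geq\lceil n/2\rceil(\alpha+s).
\]
Choose a smooth $f$ with $f=0$ on $[0,3s]$, $f''>0$ on $(3s,4s)$, and $f'=\frac n2-s$ from $4s$ on. Then $H=f(a)$ differs from $R$ by $O(s)$. It is supported in the disc $\{a\geq3s\}\subset\Sigma$, so it generates some $\phi\in\Ham(\Sigma)$. This disc has less than half the area of $S_\alpha$, so $\ell_\alpha(\phi^{-1})\geq0$ by Lemma \ref{lem:circle}. Now Lemma \ref{lem:lower} and (1) give
\[
d_H(L_0,\phi(L_0))\geq\lceil n/2\rceil\,\alpha-O(s).
\]

It remains to count intersections. The curve $\phi(L_0)$ meets $L_0$ transversely at the north pole, and at two points on each of the $n-1$ parallels where $2f'\in\{1,\dots,n-1\}$. The rest of the intersection is the arc $L_0\cap\{a\leq3s\}$. At the two ends of this arc, $\phi(L_0)$ leaves $L_0$ on opposite sides. An arbitrarily small Hamiltonian perturbation therefore replaces the arc by a single transverse point. The resulting equator meets $L_0$ transversely in $2n$ points, and it satisfies the required bound once $s$ is small enough.
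\end{proof}

\end{document}
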